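# Exact Eigenfunctions of Non-Tiling Billiards on the Pseudo-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** For billiards that tile the pseudo-sphere, Auslaender and Fishman wrote Green's function as an exact quotient of two orbit sums. Their derivation requires the method of images, and the sums do not converge absolutely at real wavenumbers. Both restrictions are removed here. For every compact geodesic polygon with Dirichlet or Neumann walls, and for every closed hyperbolic surface with arbitrary cone points, Green's function is expressed through a quotient of two series over diffractive orbits on the edges of a triangulation. The terms are explicit, and those of order $n$ decay like $e^{-\gamma n^2}$ at every energy. The denominator is a Fredholm determinant whose zeros are exactly the eigenvalues, with their multiplicities. A convergent formula for the eigenfunctions follows. For a tiling billiard cut into non-obtuse triangles, the denominator is proved to equal Selberg's zeta function.

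## 1. Introduction

Few chaotic systems admit an exact description of their quantum states in terms of orbits. The standard examples are billiards that tile the pseudo-sphere, the surface of curvature $-1$, where Selberg's trace formula holds [1,2]. Auslaender and Fishman [3] extended this description from the spectrum to the eigenfunctions. They wrote the diagonal part of Green's function as an orbit sum divided by the spectral determinant, an exact counterpart of the semiclassical formulae of [4].

Their result has two limitations. The first is tiling: every angle of a hard wall billiard must be of the form $\pi/m$, since any other corner diffracts. The second is that the sums converge absolutely only for $\operatorname{Im}k>\frac12$. Real wavenumbers $k$ were reached in [3] by an asymptotic resummation [5], and a convergent Fredholm form was left as an open problem.

Later work treats these difficulties separately. When there is a discrete group, transfer operators express Selberg's zeta function through Fredholm determinants. This was shown by Mayer for the modular group [6] and by Pollicott for closed surfaces [7], and it has been extended to many non-compact orbifolds [8]. The eigenfunctions were characterized by functional equations and by cohomology classes in the work of Lewis, Zagier and Bruggeman [9,10]. All these constructions use the group.

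For diffracting plane polygons there are the multiple scattering series of Šťovíček and of Hannay and Thain [11], as well as asymptotic corrections to the trace formula [12]. Neither gives a convergent expression for an individual state. The determinant of the boundary integral equation requires regularization at corners [13]. For polygons of constant curvature, Kalvin studied the zeta-regularized determinant of the Laplacian [14], which is a single number for each billiard. I know of no convergent orbit formula for the eigenfunctions of a general hyperbolic polygon.

In this paper such a formula is derived. The system is a compact geodesic polygon with arbitrary angles and Dirichlet or Neumann walls, or a closed surface with arbitrary cone points. It is cut into geodesic triangles in any way. The energy is written
$$E=s(1-s),\qquad s=\tfrac12-ik,\qquad \sigma=\operatorname{Re}s>0 .$$
For points $\zeta,\zeta'$ in the interiors of triangles it will be shown that
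$$G_E(\zeta,\zeta')=\mathbf 1_{\zeta\sim\zeta'}\,G^0(\zeta,\zeta')+\frac{\mathcal N(\zeta,\zeta',s)}{\Delta(s)},\qquad \Delta=\sum_{n\ge0}\Delta_n,\quad \mathcal N=\sum_{n\ge1}\mathcal N_n .\tag{1.1}$$
The free Green function $G^0$ appears only when the two points share a triangle. The series have the following properties.

**(a)** $\Delta_n$ and $\mathcal N_n$ are finite sums over composite orbits that run along the edges and turn $n$ times. The amplitudes are the explicit integrals (4.7) and (4.8). The numerator is finite at $\zeta=\zeta'$.

**(b)** There is a constant $\gamma>0$, depending only on the triangulation, such that for $\sigma\ge\sigma_0>0$ and $n\ge1$
$$|\Delta_n|+|\mathcal N_n|\le e^{C(1+|s|)n-\gamma n^2}.\tag{1.2}$$
The constant $C$ depends on $\sigma_0$ and is locally uniform in $\zeta,\zeta'$.

**(c)** $\Delta(s)=0$ if and only if $s(1-s)$ is an eigenvalue. The order of the zero is the multiplicity, doubled at $s=\frac12$.

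**(d)** If the billiard tiles and no triangle is obtuse, then $\Delta$ is Selberg's zeta function.

Several tools are borrowed. The transform (4.1), its inverse (2.3) and the use of three-term equations come from [9,10]. A related use of Green's identity in plane polygons is due to Fokas [15]. Summing all turns about a vertex imitates Mayer's treatment of a cusp [6], and the resulting difference equation is of the Sommerfeld–Malyuzhinets type [16]. The new ingredients are an operator that needs no group, and the proof that it has no spurious solutions.

Section 2 describes the systems and their orbits, and Section 3 constructs the transfer operator. Eq. (1.1) and statements (a)–(c) are derived in Section 4, first for closed surfaces and then for hard walls. Statement (d) is proved in Section 5. Technical estimates are given in the appendices.

## 2. Polygonal billiards on the pseudo-sphere

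Let $M$ be a closed connected surface glued from finitely many compact hyperbolic triangles. The total angle $\beta_v>0$ at a vertex $v$ is arbitrary. The Hamiltonian $H$ is the Friedrichs extension of $-\nabla^2$, and $G_E$ is the kernel of $(E-H)^{-1}$. The free Green function is $G^0=-\frac1{2\pi}Q_{s-1}(\cosh d)$, where $d$ is the distance.

At distance $r$ from a vertex, an eigenfunction or $G_E(\cdot,\zeta')$ behaves as
$$u=u(v)+O(r^\eta),\qquad \nabla u=O(r^{\eta-1}),\qquad \text{for some }0<\eta<1.\tag{2.1}$$
Conversely, a bounded function whose Laplacian is bounded away from the vertices lies in the domain of $H$ and obeys (2.1). Both facts are standard elliptic regularity: in a conformal coordinate the Euclidean Laplacian of $u$ belongs to some $L^q$ with $q>1$.

### 2.1 Orbits on a triangulation

A *crossing* $c$ is an edge with a transverse direction, leading from its *near* side to its *far* side. A *flag* $a$ is a crossing together with one end of its edge, called the vertex of the flag. The following notation is used.

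- $T_a$ is the triangle on the far side, and $\alpha_a$ is its angle at the vertex.
- $\bar a$ is the same crossing with the other end.
- $a^*$ and $c^*$ are obtained by reversing the direction of crossing.
- $\rho a$ has the same vertex as $a$, and leaves $T_a$ through the other edge at that vertex.

Thus $\rho$ turns a flag about its vertex $v$, and returns to it after $n_v$ turns. Put $\Theta_j(a)=\alpha_a+\dots+\alpha_{\rho^{j-1}a}$, so that $\Theta_{n_v}=\beta_v$.

A *step* is a transition $a\to\overline{\rho^ja}$ with $1\le j\le n_v$. It turns about $v$ through the angle $\Theta=\Theta_j(a)$, and then runs along an edge, of length $\ell$, to the next vertex. An *orbit* is a sequence of steps. It is a diffractive orbit in the usual sense, since it consists of geodesic segments joined at vertices.

The smallest angle of the triangulation is denoted by $2\delta$. Every angle is then less than $\pi-4\delta$. Adjacent triangles will be laid out on the pseudo-sphere whenever needed.

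### 2.2 Waves as functions of a complex angle

Centre the Poincaré disk at $v$, and write a point of the Riemann sphere as $e^{\pm i\theta}$, the sign fixing the orientation. Real values of $\theta$ are points at infinity. A sector at $v$, together with its image under inversion in the unit circle, is a strip
$$\langle\theta_1,\theta_2\rangle=\{\theta_1<\operatorname{Re}\theta<\theta_2\}.$$

A *density* is a holomorphic function on such a doubled region that is multiplied, under a change of coordinate, by the $s$-th power of the Jacobian. The Jacobian is taken positive on the circle at infinity. A point $z$ with polar coordinates $(r,\phi)$ defines the density
$$e_z(\theta)=\big(\cosh r-\sinh r\cos(\theta-\phi)\big)^{-s}.\tag{2.2}$$
For real $\theta$ this is a plane wave in $z$, satisfying $(\nabla^2+E)e_z=0$.

Conversely, a density $f$ defines a wave. In polar coordinates about a point $\zeta$ of its domain, $f$ decays like $e^{-\sigma|\operatorname{Im}\theta|}$. In these coordinates set
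$$W_\zeta[f]=-\frac1{4\pi}\int_{-\infty}^{\infty}f(\theta_0+i\tau)\,d\tau .\tag{2.3}$$
The contour is a doubled ray from $\zeta$. By Cauchy's theorem it may be rotated within the domain of $f$.

In half-plane coordinates $\zeta=x+iy$, with the ray vertical, (2.3) is a constant multiple of $y^sY$, where
$$Y=\int_{-1}^1f(x+iyt)(1-t^2)^{s-1}dt .$$
The combination $Y_{xx}+Y_{yy}+2sY_y/y$ is the integral of $\partial_t[f'(x+iyt)(1-t^2)^s/iy]$, which is zero. Hence $(\nabla^2+E)W_\zeta[f]=0$.

If $\zeta=(r,\phi)$ in polar coordinates about $v$, the ray pointing away from $v$ gives
$$W_\zeta[f]=-\frac1{4\pi}\int_{-\tau_0}^{\tau_0}f(\phi+i\tau)\,(\cosh r-\sinh r\cosh\tau)^{s-1}d\tau,\qquad\cosh\tau_0=\coth r.\tag{2.4}$$
Finally, Heine's integral $Q_{s-1}(\cosh d)=\int_0^\infty(\cosh d+\sinh d\cosh\tau)^{-s}d\tau$ yields
$$W_\zeta[e_z]=G^0(\zeta,z).\tag{2.5}$$

Each flag $a$ carries its own coordinate $\theta$. It is centred at the vertex, vanishes along the edge, and increases towards the near side. The near half-plane is $\langle0,\pi\rangle$, the triangle $T_a$ lies in $\langle-\alpha_a,0\rangle$, and the coordinate of $\rho a$ is $\theta+\alpha_a$. A density $g$ given in the coordinate of $\bar a$ becomes, in that of $a$,
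$$(U_\ell g)(\theta)=(\cosh\ell-\sinh\ell\cos\theta)^{-s}g\big(\vartheta_\ell(\theta)\big),\qquad\vartheta_\ell(\theta)=2\arctan\big(e^{-\ell}\cot\tfrac\theta2\big).\tag{2.6}$$
Two angles of a hyperbolic triangle add up to at most $\pi$. Therefore $\vartheta_\ell$ maps each closed substrip of $\langle0,\pi+\delta\rangle$ into a compact subset of
$$I=\langle-\delta,\pi\rangle .$$
If $g$ is holomorphic on $I$, then $U_\ell g$ is holomorphic on $\langle0,\pi+\delta\rangle$ and decays like $e^{-\sigma|\operatorname{Im}\theta|}$. All estimates in strips are meant uniformly on closed substrips.

## 3. The transfer operator

### 3.1 Summation around a vertex

A holomorphic function on a strip will be called *balanced* if, for some constants $\kappa$ and $\eta>0$, it equals
$$\pm\kappa+O(e^{-\eta|\operatorname{Im}\theta|})\qquad\text{as }\operatorname{Im}\theta\to\pm\infty .$$
As shown in Appendix A, this condition corresponds to a wave that is bounded at the vertex.

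Suppose that balanced functions $x_a$, one for each flag, satisfy
$$x_a(\theta)=x_{\rho a}(\theta+\alpha_a)\tag{3.1}$$
on overlapping strips. They then join into an entire function of period $\beta_v$. It is bounded, hence constant, and its two limits are opposite. Therefore *every balanced solution of (3.1) vanishes*.

Let $h$ be holomorphic and exponentially decaying on $\langle\theta_1,\theta_2\rangle$. Define
$$\hat h(\nu)=\frac1{2\pi i}\int_{\operatorname{Re}\theta=\theta_0}h(\theta)e^{\nu(\theta-\pi)}d\theta,\qquad (S_\beta h)(\theta)=\mathrm{PV}\!\int_{-\infty}^\infty\frac{\hat h(\nu)\,e^{\nu(\pi-\theta)}}{1-e^{-\beta\nu}}\,d\nu .\tag{3.2}$$
The transform $\hat h$ is holomorphic in a strip about the real axis, and is $O(e^{(\theta_0-\pi)\operatorname{Re}\nu})$ for every $\theta_0\in(\theta_1,\theta_2)$. So $S_\beta h$ is holomorphic on $\langle\theta_1,\theta_2+\beta\rangle$, and Fourier inversion gives
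$$S_\beta h(\theta)-S_\beta h(\theta+\beta)=h(\theta).$$
Moving the $\nu$ contour off the real axis leaves half a residue. This shows that $S_\beta h$ is balanced, with limits $\mp i\pi\hat h(0)/\beta$.

For a family $h=(h_a)$ of such functions, put
$$(Sh)_a(\theta)=\sum_{j=1}^{n_v}(S_{\beta_v}h_{\rho^ja})\big(\theta+\Theta_j(a)\big).$$
Then $x=Sh$ has components balanced on $\langle\theta_1-\alpha_a,\theta_2\rangle$, and by telescoping it satisfies
$$x_a(\theta-\alpha_a)=x_{\rho a}(\theta)+h_{\rho a}(\theta).\tag{3.3}$$
By the statement following (3.1), it is the only balanced solution.

### 3.2 The operator and its singular values

Let $\Omega_\ell$ be the closure of the image of $\delta\le\operatorname{Re}\theta\le\pi$ under $\vartheta_\ell$. Choose an open rectangle $D$, with compact closure in $I$, that contains $\Omega_\ell$ for every edge. Let $\mathcal B$ be the Hilbert space of families $g=(g_a)$ that are holomorphic and square integrable on $D$.

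The transfer operator is $\mathcal Lg=Sh$, where $h_a=U_\ell g_{\bar a}$. As a sum over steps it reads
$$(\mathcal Lg)_a(\theta)=\sum_{a\to a'}\mathrm{PV}\!\int V(\nu)\,e^{-\nu\theta}\,\widehat{U_\ell g_{a'}}(\nu)\,d\nu,\qquad V(\nu)=\frac{e^{\nu(\pi-\Theta)}}{1-e^{-\beta_v\nu}} .\tag{3.4}$$
In (3.2) take $\theta_0=\delta$ for positive $\nu$ and $\theta_0=\pi$ for negative $\nu$. Since $2\delta\le\Theta\le\beta_v$, the integrand of (3.4) is bounded by $e^{C(1+|s|)}\|g\|$ times
$$e^{-(\delta+\operatorname{Re}\theta)\nu}\quad(\nu>1),\qquad e^{-(\pi-\operatorname{Re}\theta)|\nu|}\quad(\nu<-1).$$
At $\nu=0$ it has only a simple pole. Two conclusions follow. First, (3.4) is an integral of rank one operators that converges in trace norm. Second, $\mathcal Lg$ is holomorphic on all of $I$, and is bounded by $e^{C(1+|s|)}\|g\|$ on each compact subset.

Map $I$ conformally onto the unit disk, so that $D$ lies in a smaller disk. Truncating the Taylor series of $\mathcal Lg$ after $m$ terms gives an operator of rank $O(m)$, with an error exponentially small in $m$. The singular values of $\mathcal L$ therefore obey
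$$\mu_j\le e^{C(1+|s|)-2\gamma j}\tag{3.5}$$
for some $\gamma>0$ independent of $s$. Consequently
$$\Delta(s)=\det(1-\mathcal L)$$
is well defined and holomorphic for $\sigma>0$.

It is convenient to write $F_{\rho a}(\theta)=g_a(\theta-\alpha_a)$. Let $p=(p_a)$ be holomorphic and exponentially decaying on $\langle0,\pi+\delta\rangle$. By (2.6) and (3.3), a vector $g\in\mathcal B$ solves
$$g=\mathcal Lg+Sp\tag{3.6}$$
if and only if every $g_a$ extends to a balanced function on $\langle-\alpha_a,\pi+\delta\rangle$ and
$$F_a=g_a+U_\ell\,g_{\bar a}+p_a .\tag{3.7}$$

## 4. Green's function and eigenfunctions

### 4.1 From waves to densities

Let $u$ be either $G_E(\cdot,\zeta')$ or an eigenfunction. For each crossing define
$$f_c=\int_c\big(u\,\partial_ne_z-e_z\,\partial_nu\big)\,dl(z),\tag{4.1}$$
where the normal points to the far side. Let $F_a$ be $f_c$ in the coordinate of a flag $a$ of $c$, and put $g_a(\theta)=F_{\rho a}(\theta+\alpha_a)$. It is shown in Appendix A that $F_a$ is balanced on $\langle0,2\pi\rangle$.

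The triangle $T_a$ is entered through $a$ and left through $\rho a$ and $\rho\bar a$. For real $\theta$, apply Green's identity in $T_a$ to $u$ and the plane wave (2.2). The corners do not contribute, by (2.1). The result is (3.7) with
$$p_a=e_{\zeta'}\ \text{ if }\zeta'\in T_a,\qquad p_a=0\ \text{ otherwise},\tag{4.2}$$
and with $p=0$ for an eigenfunction. It extends to complex $\theta$ by analyticity, so $g$ solves (3.6).

To recover $u$, apply $W_\zeta$ to (4.1) for the three crossings that leave the triangle containing $\zeta$. In each case the ray is taken in the near half-plane. It avoids the edge, so the integrations may be exchanged, and (2.5) replaces $e_z$ by $G^0(\zeta,z)$. Green's representation formula becomes
$$u(\zeta)=\mathbf 1_{\zeta\sim\zeta'}G^0(\zeta,\zeta')+\mathcal W_\zeta g,\qquad\mathcal W_\zeta g=\frac12\sum_{a:\ \zeta\in T_a}W_\zeta[g_a].\tag{4.3}$$
The factor $\frac12$ appears because each outgoing crossing has two flags. The first term is absent for an eigenfunction.

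### 4.2 The zeros of the determinant

Every eigenfunction thus has the form $\mathcal Wg$ with $g=\mathcal Lg$. It will now be shown that every nonzero solution of $g=\mathcal Lg$ gives a nonzero eigenfunction.

Let $g$ be such a solution. The right side of (3.7) is the sum of the densities $g_a$ and $g_{\bar a}$, and is symmetric in them. So $F_a$ and $F_{\bar a}$ represent one density $f_c$ on the near half-plane of their crossing.

*The two sides of an edge.* The mismatch between the near and far densities, along the continuation of the edge beyond the vertex, is
$$R_a(\theta)=F_a(\theta)+F_{a^*}(2\pi-\theta).$$
It is balanced on $\langle\pi-\delta-\alpha_a,\ \pi+\delta+\alpha_{\rho^{-1}a}\rangle$.

Let $o$ be the crossing that leaves $T_a$ through the edge opposite to the vertex. The sector $\langle\pi-\alpha_a,\pi\rangle$, which is vertically opposite to $T_a$, lies in the near half-planes of $a$, of $(\rho a)^*$ and of $o$. Since $\rho\big((\rho a)^*\big)=a^*$, equation (3.7) for the flags $a$ and $(\rho a)^*$ reads in this sector
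$$F_a(\theta)=F_{\rho a}(\theta+\alpha_a)+f_o,\qquad F_{(\rho a)^*}(2\pi-\theta-\alpha_a)=F_{a^*}(2\pi-\theta)+f_o .$$
Subtraction gives $R_a(\theta)=R_{\rho a}(\theta+\alpha_a)$. This is (3.1), and hence
$$R_a=0 .\tag{4.4}$$
It follows that $F_a$ extends to a balanced function on $\langle0,2\pi\rangle$. Using (4.4) at both ends of the edge, $f_c$ and $-f_{c^*}$ join into a real analytic density on the whole circle at infinity.

*Construction of the wave.* Define $w_c=W[f_c]$ on the near half-plane and $w_c=-W[f_{c^*}]$ on the far one. By (4.4) and (2.4), applied at either end, $w_c$ solves $(\nabla^2+E)w_c=0$ everywhere off the edge. By Appendix A it is bounded near each end, in every closed sector that avoids the edge.

On the near side $w_c$ coincides with
$$\tilde w_c=W[g_a]+W[g_{\bar a}].$$
This expression is also a solution on the open edge and inside $T_a$. Near the vertex of $a$ its second term is smooth. Its first term is bounded there in closed subsectors of $-\alpha_a<\phi<\pi$, again by Appendix A.

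In each triangle let $u=\mathcal Wg$, the sum of the waves $w$ of the three outgoing crossings. In $T_a$ this sum is $w_{c^*}+\tilde w_c$, and in $T_{a^*}$ it is $w_c+\tilde w_{c^*}$. In both triangles, therefore,
$$u=\tilde w_c+\tilde w_{c^*}.\tag{4.5}$$
So $u$ is smooth across all edges and bounded at all vertices, and $Hu=Eu$.

*The wave is not zero.* Suppose that $u=0$. By (4.5), $w_c$ continues across the open edge. It is bounded at the two ends, so it is a regular solution on the whole pseudo-sphere.

Expand the analytic periodic function $F_a$ as $\sum_mF_{a,m}e^{im\theta}$. For large $r$, (2.4) shows that the $m$-th angular component of $w_c$ is $-F_{a,m}K(-im,r)/4\pi$, where
$$K(\nu,r)=\int_{-\tau_0}^{\tau_0}e^{-i\nu\tau}(\cosh r-\sinh r\cosh\tau)^{s-1}d\tau .$$
Both sides solve the same radial equation, so the equality holds for all $r>0$. But $K(-im,r)$ is unbounded as $r\to0$, by (A.1). Hence all $F_{a,m}$ vanish, and $g=0$.

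This proves that $\mathcal W$ maps $\ker(1-\mathcal L)$ isomorphically onto $\ker(H-E)$.

*Multiplicities.* For large $N$, the order of a zero $s_0$ of $\Delta$ equals the dimension of the space of power series solutions of $(1-\mathcal L)g=0$ modulo $(s-s_0)^N$ [17].

The constructions $u\mapsto g$ and $g\mapsto u$ are linear and holomorphic in $s$, and $S$ does not depend on $s$. Differentiation in $s$ only inserts powers of logarithms, which do not affect the decay and boundedness estimates. Both constructions therefore apply modulo $(s-s_0)^N$. The map $g\mapsto u$ remains onto, by (4.3). It also remains injective, as is seen from the lowest nonzero coefficient of $g$.

The required dimension is thus that of the solutions of $\big(H-s(1-s)\big)u=0$ modulo $(s-s_0)^N$. Since $H$ is self-adjoint, it equals the multiplicity of the eigenvalue times the order of vanishing of $s(1-s)-s_0(1-s_0)$. This is statement (c).

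### 4.3 An exact and convergent formula

Propagation along an edge is described by the transform (3.2) of $U_\ell e^{-\nu'\theta}$. On the line $\theta=\pi+i\tau$ one has $\vartheta_\ell=-2i\operatorname{artanh}(e^{-\ell}\tanh\frac\tau2)$. With $X=e^\tau$ the transform becomes Euler's integral:
$$\begin{aligned}P_\ell(\nu,\nu')&=\frac1{2\pi}\int_0^\infty X^{s+i\nu-1}\big(X\cosh\tfrac\ell2+\sinh\tfrac\ell2\big)^{-s+i\nu'}\big(X\sinh\tfrac\ell2+\cosh\tfrac\ell2\big)^{-s-i\nu'}dX\\&=\frac{\Gamma(s+i\nu)\Gamma(s-i\nu)}{2\pi\,\Gamma(2s)}\,\frac{(\tanh\frac\ell2)^{i(\nu+\nu')}}{(\cosh\frac\ell2)^{2s}}\;{}_2F_1\big(s+i\nu,s+i\nu';2s;\cosh^{-2}\tfrac\ell2\big).\end{aligned}\tag{4.6}$$
Similar kernels occur for two flux lines on the Poincaré disk [18].

Since (3.4) converges in trace norm, traces may be taken under the integral. This gives a sum over closed orbits of $n$ steps:
$$A_n\equiv\operatorname{Tr}\mathcal L^n=\sum_{a_1\to\dots\to a_n\to a_1}\mathrm{PV}\!\int\prod_{j=1}^nV_j(\nu_j)\,P_{\ell_j}(\nu_j,\nu_{j+1})\,d\nu_j,\qquad\nu_{n+1}=\nu_1 .\tag{4.7}$$
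Here $V_j$ and $\ell_j$ belong to the $j$-th step.

An *open orbit* of order $n$ starts at a flag $a_1$ with $\zeta\in T_{a_1}$ and makes $n-1$ steps to $a_n$. It ends with a turn to a flag $b=\rho^ja_n$, $1\le j\le n_v$, such that $\zeta'\in T_b$. Let $(r,-\omega)$ be the polar coordinates of $\zeta$ in $a_1$, and $(r',-\omega')$ those of $\zeta'$ in $b$. From (2.4) and (3.2),
$$W_\zeta[e^{-\nu\theta}]=-\frac{e^{\nu\omega}K(\nu,r)}{4\pi},\qquad\hat p_b(\nu)=e^{-\nu\omega'}P_{r'}(\nu,0).$$
Therefore $O_n\equiv\mathcal W_\zeta\mathcal L^{n-1}Sp$ is given by
$$O_n=-\frac1{8\pi}\sum_{\text{open}}\mathrm{PV}\!\int e^{\nu_1\omega-\nu_n\omega'}K(\nu_1,r)\,P_{r'}(\nu_n,0)\prod_{j=1}^{n-1}P_{\ell_j}(\nu_j,\nu_{j+1})\prod_{j=1}^nV_j(\nu_j)\,d\nu_j ,\tag{4.8}$$
where the integrations are performed in the order $\nu_n,\dots,\nu_1$.

The terms of (1.1) are now defined by
$$\Delta_0=1,\qquad\Delta_n=-\frac1n\sum_{j=1}^nA_j\Delta_{n-j},\qquad\mathcal N_n=\sum_{j=1}^nO_j\Delta_{n-j}.\tag{4.9}$$
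They are finite sums over composite orbits with $n$ turns in all, which is statement (a). Their generating functions are
$$\sum_n\Delta_n\lambda^n=\det(1-\lambda\mathcal L),$$
$$\sum_n\mathcal N_n\lambda^n=\det(1-\lambda\mathcal L)\;\mathcal W_\zeta\big[\lambda+\lambda^2\mathcal L+\lambda^3\mathcal L^2(1-\lambda\mathcal L)^{-1}\big]Sp .\tag{4.10}$$

Two applications of $\mathcal L$ extend a vector of $\mathcal B$ to the strips $\langle-\alpha_a,\pi+\delta\rangle$, on which $\mathcal W_\zeta$ is defined. The contour estimates of Section 3 bound $\|\mathcal W_\zeta\mathcal L^2\|$, $\|Sp\|$, $|O_1|$ and $|O_2|$ by $e^{C(1+|s|)}$. These bounds are locally uniform in $\zeta$ and $\zeta'$, the diagonal included.

For a trace class operator, both $|\det(1-\lambda\mathcal L)|$ and $\|\det(1-\lambda\mathcal L)(1-\lambda\mathcal L)^{-1}\|$ are at most $\prod_j(1+|\lambda|\mu_j)$ [17]. The two generating functions are therefore entire in $\lambda$. On the circle $|\lambda|=e^{2\gamma n-C(1+|s|)}$, (3.5) bounds this product by $C'e^{\gamma n^2}$. Cauchy's inequality then gives (1.2), which is statement (b).

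If $E$ is not an eigenvalue, $1-\mathcal L$ is invertible by (c). Then (3.6) gives $g=(1-\mathcal L)^{-1}Sp$. Inserting this in (4.3), and setting $\lambda=1$ in (4.10), proves (1.1).

The eigenfunctions are obtained from the residues. Let $E_\alpha=s_\alpha(1-s_\alpha)\ne\frac14$ have multiplicity $m$, with real orthonormal eigenfunctions $\psi_1,\dots,\psi_m$. Then
$$\boxed{\ \sum_{i=1}^m\psi_i(\zeta)\psi_i(\zeta')=m\,(1-2s_\alpha)\,\frac{\sum_n\partial_s^{m-1}\mathcal N_n(\zeta,\zeta',s_\alpha)}{\sum_n\partial_s^{m}\Delta_n(s_\alpha)}\ }\tag{4.11}$$
The denominator is nonzero by (c). For $E_\alpha=\frac14$ the right side is replaced by $-\lim_{s\to1/2}(s-\frac12)^2\mathcal N/\Delta$. Values on the edges follow by continuity.

By (1.2), once $N$ exceeds a fixed multiple of $1+|k|$, stopping the series at order $N$ changes the numerator and the denominator by $O(e^{-\gamma N^2/2})$.

### 4.4 Hard wall billiards

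Let $M$ consist of two copies of a triangulated polygon, glued along the boundary, and let $J$ exchange the copies. Dirichlet and Neumann states are the states of $M$ with parity $\epsilon=-1$ and $\epsilon=+1$, respectively.

The reflection $J$ commutes with $\mathcal L$ and with the maps (4.1) and (4.3). The whole derivation therefore applies on the subspace $g_{Ja}=\epsilon g_a$, with $\Delta$ the determinant on that subspace and with $u=G_E(\cdot,\zeta')+\epsilon G_E(\cdot,J\zeta')$.

The trace becomes $A_n=\frac12\operatorname{Tr}(1+\epsilon J)\mathcal L^n$. In (4.7), orbits that end at $a_1$ thus have weight $\frac12$, and orbits that end at $Ja_1$ have weight $\frac\epsilon2$. In (4.8), orbits that end at $J\zeta'$ are added with weight $\epsilon$.

The result is simplest for a triangle, which needs no subdivision. The orbits are then walks along the three sides. At a corner of angle $\alpha$ one has $\beta_v=2\alpha$, and the walk either passes on to the next side or turns back:
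$$V_{\rm on}(\nu)=\frac{\epsilon\,e^{\pi\nu}}{2\sinh\alpha\nu},\qquad V_{\rm back}(\nu)=\frac{e^{(\pi-\alpha)\nu}}{2\sinh\alpha\nu}.\tag{4.12}$$
With these factors every walk has weight one. Equations (4.6)–(4.12) give all levels and eigenfunctions of any compact hyperbolic triangle. They have the structure of the secular equation of a quantum graph [19] with three bonds, each carrying a continuous index $\nu$.

## 5. A comparison with the tiling case

For a tiling billiard, the spectral determinant of [3] is Selberg's product $Z(s)$ over periodic orbits, up to a smooth prefactor that cancels in the quotient. For periodic boundary conditions
$$Z(s)=\prod_p\prod_{m\ge0}\big(1-e^{-(s+m)L_p}\big).$$
For hard walls there are additional signs, and factors for orbits along the walls. The following properties are standard consequences of the product and of the trace formula [1,2].

1. $Z$ is holomorphic for $\operatorname{Im}s>0$. Its zeros there are the points where $s(1-s)$ is an eigenvalue, with the same multiplicities.
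2. $\log|Z|$ is bounded above by a polynomial in $|s|$ for $\operatorname{Im}s\ge1$.
3. $Z-1$ is exponentially small as $\sigma\to+\infty$ at fixed $\operatorname{Im}s$.

Appendix B establishes the first two properties for $\Delta$. Appendix C establishes the third when no triangle is obtuse. These properties determine the function uniquely, as follows.

By property 1, $\Phi=\log(\Delta/Z)$ is holomorphic for $\operatorname{Im}s>0$. Map $\operatorname{Im}s>1$ onto the disk $|w|<1$. Property 2 and Jensen's formula bound the circular means of $\big|\log|\Delta|\big|$ and $\big|\log|Z|\big|$ by a power of $(1-|w|)^{-1}$. The Schwarz integral formula gives a bound of the same kind for $|\Phi|$. Hence, for some $N$, the function $s^{-N}\Phi$ is bounded in $\operatorname{Im}s\ge2$.

By property 3, for a suitable branch, this function decays exponentially along half of the line $\operatorname{Im}s=2$. On that line, therefore,
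$$\int\frac{\log|s^{-N}\Phi|}{1+\sigma^2}\,d\sigma=-\infty .$$
A bounded holomorphic function in a half-plane with this property vanishes identically. Thus
$$\Delta(s)=Z(s),\tag{5.1}$$
which is statement (d).

The hypothesis holds for every tiling triangle, including the one studied numerically in [3], because its angles are $\pi/m$. It can also be met on every closed orientable smooth surface, since these have acute geodesic triangulations [20].

In these cases $\Delta$ and $\Delta\cdot G_E$ are the denominator and numerator of [3], apart from the common prefactor. Equation (4.10) then supplies the convergent Fredholm form that was asked for there. It is a new expansion of the same two functions, and is not obtained by rearranging the original terms.

## 6. Summary and conclusions

The exact quotient form of Green's function has been extended from tiling billiards to all compact polygons and cone surfaces of constant negative curvature. The series converge faster than exponentially at physical energies, and the denominator has no spurious zeros for $\sigma>0$. The eigenfunctions are given by (4.11) without any semiclassical approximation.

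The method of images is replaced by the difference equation (3.3), which is solvable for every angle. Uniqueness of its balanced solution both selects the physical behaviour at a corner and, through (4.4), excludes unphysical solutions.

The amplitudes are multiple integrals rather than elementary functions, and no numerical evaluation of them is reported. The identity (5.1) was proved only for non-obtuse triangulations, whereas (1.1) and (4.11) hold for all of them. The question of scars, also raised in [3], is not addressed.

## Appendix A. Behaviour near a vertex

*The transform (4.1) is balanced.* Put $X=\cosh r-\sinh r\cos\theta$ and $\Lambda=e^{|\operatorname{Im}\theta|}$. On closed substrips of $\langle0,2\pi\rangle$, and for $0\le r\le\ell$, one has $|X|\asymp1+r\Lambda$. Explicitly,
$$F_a(\theta)=-\int_0^\ell\big(s\,u\sin\theta\;X^{-s-1}+X^{-s}\partial_nu\big)\,dr .$$
By (2.1), dropping the second term and replacing $u$ by $u(v)$ causes an error of order
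$$\int_0^\ell r^{\eta-1}(1+r\Lambda)^{-\sigma}dr=O(\Lambda^{-\eta'}),\qquad0<\eta'<\min(\eta,\sigma).$$
For large $\Lambda$ one has $\partial_rX=-\cos\theta\,(1+O(r))$. Within the same error the remaining integrand is therefore a total derivative, and
$$F_a=u(v)\tan\theta+O(\Lambda^{-\eta'}).$$
The two limits are $\pm iu(v)$.

*A balanced density gives a bounded wave.* Combine $\tau$ and $-\tau$ in (2.4). The limits $\pm\kappa$ cancel, and leave $O(e^{-\eta\tau})$. For small $r$ and $0\le\tau<\tau_0$,
$$\cosh r-\sinh r\cosh\tau\asymp\min(1,\tau_0-\tau).$$
Since $\sigma>0$, the integral stays bounded as $r\to0$, uniformly in closed sectors.

*The function $K$.* Put $\tau=\pm(\tau_0-t)$. As $r\to0$ one has $e^{\tau_0}\sim2/r$, and $\cosh r-\sinh r\cosh\tau\to1-e^{-t}$. Hence
$$K(0,r)\sim2\log\frac1r,\qquad K(-im,r)\sim\Big(\frac2r\Big)^{|m|}\frac{\Gamma(|m|)\,\Gamma(s)}{\Gamma(|m|+s)}\quad(m\ne0).\tag{A.1}$$

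## Appendix B. Continuation of $\Delta$ to $\operatorname{Im}s>0$

Both $\vartheta_\ell$ and $e^{\pm i\theta}(\cosh\ell-\sinh\ell\cos\theta)$ are holomorphic functions of $e^{\pm i\theta}$ at the origin. There the first takes a value in $D$, and the second is nonzero. So $h=U_\ell g$ has the convergent expansions
$$h=\sum_{n\ge0}h_n^\pm e^{\pm i(s+n)\theta}\quad(\operatorname{Im}\theta\to\pm\infty),\qquad|h_n^\pm|\le e^{C(1+|s|+n)}\|g\| .$$
Choose $N\ge1-\sigma$, and define the entire function
$$h_\infty(\theta)=\sum_\pm\sum_{n<N}\frac{h_n^\pm\,e^{\pm i(s+n)\theta}}{1-e^{\pm i(s+n)\beta}}\cdot\frac{1+\operatorname{erf}(\mp i\theta)}2 .$$
The denominators do not vanish, because $s$ is not real. The function $h-h_\infty+h_\infty(\cdot+\beta)$ decays exponentially, so one may set
$$S_\beta h=h_\infty+S_\beta\big[h-h_\infty+h_\infty(\cdot+\beta)\big].$$

This solves the same difference equation. It is balanced in a wider sense, in which finitely many terms $e^{\pm i(s+n)\theta}$ are allowed in addition to $\pm\kappa$.

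Uniqueness survives in this wider class. A periodic entire function of exponential growth is a finite sum of terms $e^{2\pi im\theta/\beta}$. Their frequencies are real, and so differ from $\pm(s+n)$. Comparison of the non-decaying terms at the two ends leaves only a constant, equal to both $\kappa$ and $-\kappa$.

The definition is therefore independent of $N$, and it continues $\mathcal L$ holomorphically. For $\operatorname{Im}s\ge1$ take $N=\lceil|s|\rceil+1$. The denominators are at least $1-e^{-\beta}$ in modulus, and the Gaussian tails of the error function cost at most a factor $e^{C|s|^2}$. Thus $\mu_j\le e^{C|s|^2-2\gamma j}$ and $\log|\Delta|\le C|s|^4$. This is property 2.

For property 1 it suffices to show that a nonzero fixed vector still gives a nonzero eigenfunction, since this forces $\sigma=\frac12$. Define $W$ by analytic continuation in $s$, using small loops around the ends of the contour. The identities of Section 2.2 persist. So does (A.1), because the coefficient of the singular radial solution is holomorphic in $s$, and this coefficient is nonzero for non-real $s$.

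The only point of Section 4.2 that remains to be checked is boundedness at a vertex. In (2.4) the range $|\tau|\le1$ gives a bounded contribution. In the remaining range the constants cancel and the decaying part is bounded as before. Each new term contributes, after the substitution $t=e^{-|\tau|}$, a bounded multiple of
$$\int_\varrho^{1/e}t^n\big[(t-\varrho)(1-\varrho t)\big]^{s-1}dt,\qquad\varrho=\tanh\frac r2 .$$
This regularized integral is analytic at $\varrho=0$, hence bounded. The argument of Section 4.2 therefore applies.

## Appendix C. The limit of large $\sigma$

Let $\operatorname{Im}s$ be fixed and $\sigma\ge1$, and assume that no triangle is obtuse. Suppose that $\theta$ represents a point $\xi$ of the pseudo-sphere, or its inverse, in coordinates about $v$. For $z=(r,\phi)$, hyperbolic trigonometry gives
$$|\cosh r-\sinh r\cos(\theta-\phi)|=\frac{\sinh d(\xi,z)}{\sinh d(\xi,v)} .\tag{C.1}$$
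If the angle at $v$ between $\xi$ and $z$ is at least $\pi/2$, then $\operatorname{Re}\cos(\theta-\phi)\le0$. In that case
$$\frac{\sinh d(\xi,z)}{\sinh d(\xi,v)}\ge\big(\cosh^2r+\sinh^2r\,\sinh^2\operatorname{Im}\theta\big)^{1/2}\ge\cosh r .\tag{C.2}$$

Let $m_a(\theta)$ be the minimum of (C.1) over the points $z$ of the edge of $\rho a$. On the set $\Omega_\ell$ of the flag $a$ it is continuous, and $0<m_a\le1$. Introduce the norm
$$\|g\|_*=\max_a\ \sup_{\Omega_\ell}\ m_a^\sigma\,|g_a| .$$

Use in (3.2) the integral
$$\mathrm{PV}\!\int \frac{e^{-\nu w}}{1-e^{-\beta\nu}}\,d\nu=\frac\pi\beta\cot\frac{\pi w}\beta,\qquad0<\operatorname{Re}w<\beta ,$$
together with the difference equation. With $h_a=U_\ell g_{\bar a}$ and $\theta\in\Omega_\ell$, this gives
$$(\mathcal Lg)_a(\theta)=\!\!\sum_{\substack{j\ge1\\ \operatorname{Re}\theta+\Theta_j<\theta_0}}\!\!h_{\rho^ja}(\theta+\Theta_j)+\sum_{j=1}^{n_v}\frac1{2i\beta_v}\int_{\operatorname{Re}\theta'=\theta_0}\!h_{\rho^ja}(\theta')\cot\frac{\pi(\theta+\Theta_j-\theta')}{\beta_v}\,d\theta' .\tag{C.3}$$
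Here $\theta_0$ is either $\pi$ or $\pi-\delta/2$, chosen at distance at least $\delta/4$ from the poles.

Let $o_j$ be the edge of $T_{\rho^ja}$ opposite to $v$. By (2.6) and (C.1),
$$|h_{\rho^ja}|\le C\|g\|_*\left(\frac{\sinh d(\xi,v)}{\sinh d(\xi,o_j)}\right)^\sigma.\tag{C.4}$$
On the contour, the angle at $v$ between $\xi$ and any point of $o_j$ is at least $\pi/2$. By (C.2), the integrals in (C.3) are at most $Ce^{-c_0\sigma}\|g\|_*$, with $c_0>0$.

In the first sum of (C.3), $\xi$ lies on the near side of each of $\rho a,\dots,\rho^ja$. For a point $z$ of a far triangle, let $z'$ be the foot of the perpendicular from $z$ to the entrance edge. It lies on that edge, because the triangle is not obtuse. Applying (C.2) with centre $z'$ gives
$$\sinh d(\xi,z)\ge\cosh d(z,z')\,\sinh d(\xi,z').\tag{C.5}$$
Repeating this from $o_j$ back to the edge of $\rho a$, and using (C.4), shows that the first sum has norm at most $C\|g\|_*$.

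Now substitute (C.3) into itself. Every term that contains an integral is exponentially small. Each remaining term corresponds to one of finitely many strips of triangles. The initial and final edges of such a strip have no common vertex in it, so they are a positive distance apart within the strip. The chain of perpendiculars joins them in a bounded number of segments. One segment therefore has length bounded below, and (C.5) supplies an exponentially small factor. After decreasing $c_0$,
$$\|\mathcal L^2g\|_*\le Ce^{-2c_0\sigma}\|g\|_* .$$

All eigenvalues of $\mathcal L$ are thus $O(e^{-c_0\sigma})$. By (3.5) and Weyl's inequality, the $j$-th of them is also at most $e^{C(1+|s|)-\gamma j}$ in modulus. Their absolute sum is $O(\sigma e^{-c_0\sigma})$, and so is $\Delta-1$. This is property 3.
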